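\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathcal P}
\newcommand{\PPb}{\overline{\mathcal P}}
\newcommand{\OO}{{\rm O}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\para}[1]{\par\vskip 1pc\noindent{\bf #1.}}

\begin{document}

\title[Tits alternative by convexity]
{Tits alternative in hyperk\"ahler manifolds by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Oguiso's theorem that a group of
birational automorphisms of a projective hyperk\"ahler manifold is almost
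abelian of finite rank unless it contains a non-commutative free group.
The free group comes from a telescoping sum: a relation would express $0$ as
a sum of vectors in the positive cone. The proof uses neither the theorem of
Tits nor the theory of Kleinian groups.
\end{abstract}

\maketitle

\section{Introduction - Background and statements}

This note gives a new proof of Theorem (1.1), the main theorem of Oguiso's
paper [Og3], and of its companion, Theorem (1.2). The statements are known.
The simplification lies mainly in Lemma (2.2) and Proposition (2.3).

\para{1}
All varieties are complex. A compact K\"ahler manifold $M$ is called
{\it hyperk\"ahler} if it is simply connected and $H^0(M,\Omega_M^2)$ is
spanned by a nowhere degenerate form. We write $\Bir(M)$ for its group of
bimeromorphic self-maps, $NS(M)$ for its N\'eron-Severi group and $\rho(M)$
for the rank of $NS(M)$. A group is {\it almost abelian of rank $n$} if some
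subgroup of finite index maps onto $\Z^n$ with finite kernel.

\para{2}
We prove the alternative in the following form.

\begin{theorem}
For a projective hyperk\"ahler manifold $M$, every subgroup $G$ of $\Bir(M)$
has one of the following properties.
\begin{enumerate}
\item $G$ has a subgroup of finite index isomorphic to $\Z^n$, where
$0\le n\le\max(1,\rho(M)-2)$. In particular, $G$ is almost abelian of finite
rank.
\item $G$ has a subgroup isomorphic to $\Z*\Z$.
\end{enumerate}
\end{theorem}

This is [Og3, Theorem 1.1] together with two known refinements: Oguiso's
bound on $n$ (see [Og4, Theorem 1.1]), and the existence of a free abelian
subgroup of finite index, shown by Kurnosov and Yasinsky [KY, Theorem B].

A {\it complex torus fibration} on $M$ is a morphism onto a normal projective
variety with a complex torus of positive dimension as general fiber. We
identify two fibrations when they differ by an isomorphism of the bases.

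\begin{theorem}
Suppose that a hyperk\"ahler manifold $M$ carries two different complex torus
fibrations $\varphi_i:M\to B_i$ $(i=1,2)$. Then $M$ is projective. If
$f_i\in\Bir(M)$ has infinite order and $\varphi_i\circ f_i=\varphi_i$
$(i=1,2)$, then $f_1^k$ and $f_2^k$ freely generate a free group for all
large $k$.
\end{theorem}

Taking for $f_i$ the translation by a rational section of infinite order, one
obtains the Crescent Theorem [Og3, Theorem 1.2], with explicit generators as
in [Og4, Theorem 1.5].

\para{3}
We know of three earlier routes to the alternative. Like ours, they all start
from the action of $\Bir(M)$ on the hyperbolic lattice $NS(M)$.

Oguiso [Og3] reduces to solvable groups by the theorem of Tits [Ti]. He treats
these by induction on the rank of the lattice, using the theorems of
Lie-Kolchin and Burnside, Salem polynomials and Dirichlet's unit theorem.
Kurnosov and Yasinsky [KY] also use [Ti], and treat solvable groups by means
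of the cone conjecture and CAT(0) geometry.

The third route, the simplest of the three and the closest to ours, regards
the image of $G$ as a Kleinian group. Such a group is virtually abelian if it
is elementary, and contains a Schottky group otherwise; see [Ra], and [CD],
[Ki] for this point of view on automorphism groups. (For Theorem (1.2), the
use of hyperbolic geometry was suggested by Cantat [Og3, Remark 3.1] and
carried out in [Og4].) This dichotomy is quick to quote, but it contains the
whole difficulty. In its usual proof one classifies the isometries of
hyperbolic space, shows that a non-elementary group has a loxodromic element
and then two with disjoint fixed points, studies their dynamics on the
boundary, and applies the table-tennis lemma. One then classifies the
elementary groups, with Bieberbach's theorem in the parabolic case.

\para{4}
From the third route we keep the division into cases, according to whether or
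not some isotropic ray has a finite orbit. If none has, we start from an
{\it arbitrary} sequence of distinct elements $g_k$ of the group and write
down free generators $p_1g_kp_2^{-1}$ and $p_3g_kp_4^{-1}$. Their freeness
follows from the identity (2.1) below. We need no classification of
isometries, no fixed points and no table-tennis lemma, and we need not know
beforehand that there is an element of infinite order. The stabilizer of a ray
is handled by linear algebra over $\Z$.

Several ingredients are borrowed. Taking limits along $g_k$ and $g_k^{-1}$
together is the idea behind convergence groups [GM]. The first case of
Proposition (2.4) is [Og2, Proposition 2.9], and our proof of it is Oguiso's,
written without coordinates. The second case uses Kronecker's argument with
integer polynomials having bounded roots. Lemma (3.1) and the last paragraph
of the proof of Theorem (2.5) are standard. We have not found Lemma (2.2) in
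the literature; its relatives are described in Remark (2.6).

\section{Preparations on hyperbolic lattices}

Here we prove Theorem (2.5), the lattice version of Theorem (1.1). After
fixing notation in {\bf 1}, we construct free groups in {\bf 2}, study the
stabilizer of a ray in {\bf 3}, and combine the two in {\bf 4}.

\para{1}
Let $L\simeq\Z^r$ be a {\it hyperbolic lattice}, that is, one with an integral
symmetric bilinear form of signature $(1,r-1)$. Put $V:=L\otimes\R$ and
$(x^2):=(x,x)$. Fix $h\in L$ with $(h^2)>0$, and define the {\it positive cone}
\[
\PP:=\{x\in V \mid (x^2)>0,\ (x,h)>0\}.
\]
The isometries of $L$ preserving $\PP$ form a subgroup $\OO^+(L)$ of index two
in $\OO(L)$. An {\it isotropic ray} is a ray $\R_{>0}u$ with
$u\in\PPb\setminus\{0\}$ and $(u^2)=0$.

In suitable coordinates $(x_0,x')\in\R\times\R^{r-1}$ the form is
$x_0^2-|x'|^2$, the vector $h$ lies on the positive $x_0$-axis, and
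$\PP=\{x_0>|x'|\}$. The following facts are then immediate.
\begin{enumerate}
\item[(P1)] $\PP$ is an open convex cone, $0\notin\PP$ and
$\PP+\PPb\subset\PP$. If $u$ and $v$ span different isotropic rays, then
$u+v\in\PP$.
\item[(P2)] For every $C$, the set $\{x\in\PPb\mid (x,h)\le C\}$ is compact.
\item[(P3)] If $(x^2)>0$, then $x^\perp$ is negative definite. If $u$ spans an
isotropic ray, then $u^\perp/\R u$ is negative definite.
\end{enumerate}
For $g\in\OO^+(L)$ we put $d(g):=(gh,h)=(g^{-1}h,h)>0$.

\begin{lemma}
{\rm (1)} A vector $x\in V$ with $(x^2)>0$ has finite stabilizer in $\OO(L)$.

{\rm (2)} $d(g_k)\to\infty$ for every sequence of distinct elements
$g_k\in\OO^+(L)$.
\end{lemma}

\begin{proof}
Reversing the sign of the form on $x^\perp$ gives a Euclidean norm invariant
under the stabilizer of $x$. So each member of a basis of $L$ has finitely
many possible images, which proves (1). If $d(g)\le C$, then (P2) leaves
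finitely many possibilities for $gh\in L$. By (1), each arises from finitely
many $g$. This proves (2).
\end{proof}

\para{2}
The key observation is that the second differences of a closed polygon add up
to zero.

\begin{lemma}
Let $s_1,\dots,s_\ell\in\OO^+(L)$, $\ell\ge1$, satisfy $s_1\cdots s_\ell=1$,
and put $s_{\ell+1}:=s_1$. Then $s_i^{-1}h+s_{i+1}h-2h\notin\PP$ for some
$i\in\{1,\dots,\ell\}$.
\end{lemma}

\begin{proof}
Put $w_0:=1$ and $w_i:=s_1\cdots s_i$. Since $w_\ell=w_0$ and
$w_{\ell+1}=w_1$, we have
\begin{equation}
\sum_{i=1}^{\ell} w_i\,(s_i^{-1}h+s_{i+1}h-2h)
=\sum_{i=1}^{\ell}(w_{i-1}h+w_{i+1}h-2w_ih)=0 .
\end{equation}
Each $w_i$ preserves $\PP$, and a sum of vectors of $\PP$ is never $0$.
\end{proof}

\begin{proposition}
Let $G\subset\OO^+(L)$ be an infinite subgroup under which no isotropic ray
has a finite orbit. Then $G$ contains $\Z*\Z$.
\end{proposition}

\begin{proof}
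Take distinct elements $g_k\in G$, so that $d_k:=d(g_k)\to\infty$. By (P2),
after passing to a subsequence,
\[
g_kh/d_k\to u,\qquad g_k^{-1}h/d_k\to v
\]
in $\PPb$. Here $(u,h)=(v,h)=1$ and $(u^2)=(v^2)=\lim\,(h^2)/d_k^2=0$, so $u$
and $v$ span isotropic rays, possibly equal. These rays have infinite orbits.
Hence we can choose $p_1,\dots,p_4\in G$ such that
\[
u_1:=p_1u,\qquad u_2:=p_2v,\qquad u_3:=p_3u,\qquad u_4:=p_4v
\]
span four different rays. Consider the following elements of $G$, which depend
on $k$:
\[
t_1:=p_1g_kp_2^{-1},\quad t_2:=p_2g_k^{-1}p_1^{-1},\quad
t_3:=p_3g_kp_4^{-1},\quad t_4:=p_4g_k^{-1}p_3^{-1}.
\]
Note that $t_2=t_1^{-1}$ and $t_4=t_3^{-1}$.

As $\PP$ is open, there is $c>0$ with $p_i^{-1}h\in ch+\PP$ for
$i=1,\dots,4$. Then $t_1h\in c\,p_1g_kh+\PP$, and likewise for $t_2,t_3,t_4$.
Thus $t_ih/d_k\in cu_i+o(1)+\PP$, where $o(1)$ denotes a vector tending to $0$
as $k\to\infty$. Consequently
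\[
(t_ih+t_jh-2h)/d_k\ \in\ c(u_i+u_j)+o(1)+\PP .
\]
For $i\ne j$, the vector $c(u_i+u_j)$ lies in the open set $\PP$ by (P1). So we
can fix $k$ so large that
\begin{equation}
t_ih+t_jh-2h\in\PP\qquad\text{for all } i\ne j .
\end{equation}

If $t_1$ and $t_3$ were not free generators, some non-empty cyclically reduced
word $s_1\cdots s_\ell$ in the letters $t_1,\dots,t_4$ would equal $1$. To be
cyclically reduced means that $s_i^{-1}$ and $s_{i+1}$ are different letters
for every $i$ modulo $\ell$. So (2.2) would contradict Lemma (2.2).
\end{proof}

\para{3}
We turn to groups which fix a ray.

\begin{proposition}
A subgroup $G\subset\OO^+(L)$ preserving an isotropic ray $\R_{>0}u$ is almost
abelian of rank at most $\max(1,r-2)$.
\end{proposition}

\begin{proof}
{\it The case where the ray meets $L$.}
Take for $u$ the primitive lattice vector on the ray; it is fixed by $G$. By
(P3), $N:=(L\cap u^\perp)/\Z u$ is a negative definite lattice of rank $r-2$.
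So the subgroup $A\subset G$ acting trivially on $N$ has finite index. For
$g\in A$, the map $g-1$ induces an element
\[
\tau(g)\in{\rm Hom}(N,\Z u)\simeq\Z^{r-2}.
\]
Since $gg'-1=g(g'-1)+(g-1)$ and $gu=u$, the map $\tau$ is a homomorphism. It
remains to see that $\tau$ is injective. If $\tau(g)=0$, then $g$ is the
identity on $u^\perp$. Hence $gh-h$ is orthogonal to $u^\perp$, that is,
$gh=h+\lambda u$ with $\lambda\in\R$. Taking squares gives $\lambda(h,u)=0$,
so $\lambda=0$. As $V=\R h\oplus u^\perp$, we get $g=1$.

\par\vskip 1pc\noindent
{\it The case where the ray does not meet $L$.}
Define a homomorphism $\chi:G\to\R_{>0}$ by $gu=\chi(g)u$. We show that its
kernel $K$ is finite and its image is cyclic.

The subspace $F\subset V$ of vectors fixed by $K$ is defined over $\Q$ and
contains $u$. If $F\subset u^\perp$, then $\R u=F\cap F^\perp$ by (P3), so
$\R u$ is defined over $\Q$, contrary to our assumption. Hence $(x,u)\neq0$
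for some $x\in F$. For a suitable $\lambda\in\R$, the vector
$x+\lambda u\in F$ has square $(x^2)+2\lambda(x,u)>0$. Thus $K$ is finite by
Lemma (2.1)(1).

Each $g\in G$ preserves the flag $0\subset\R u\subset u^\perp\subset V$. On
the three successive quotients it acts by $\chi(g)$, by an isometry of a
definite space, and by $\chi(g)^{-1}$; the last holds because
$(gx,u)=\chi(g)^{-1}(x,u)$. So if $1/2\le\chi(g)\le2$, all eigenvalues of $g$
have absolute value at most $2$. The characteristic polynomial of such a $g$
has bounded integer coefficients, which leaves finitely many possibilities for
its root $\chi(g)$. Therefore $\chi(G)$ is a discrete subgroup of $\R_{>0}$,
and so is trivial or infinite cyclic.
\end{proof}

\para{4}
The two propositions give the alternative.

\begin{theorem}
Let $G$ be a group with a homomorphism $\pi:G\to\OO(L)$ whose kernel is
finite. Then $G$ contains either $\Z*\Z$, or a subgroup $\Z^n$ of finite index
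with $0\le n\le\max(1,r-2)$.
\end{theorem}

\begin{proof}
We may assume that $G$ is infinite, and we may replace $G$ by a subgroup of
finite index. So let $\pi(G)\subset\OO^+(L)$. If no isotropic ray has a finite
orbit, Proposition (2.3) gives a free pair of elements in $\pi(G)$, and any
lifts of them form a free pair in $G$. Otherwise a subgroup of finite index
preserves an isotropic ray. By Proposition (2.4), we may then assume that $G$
maps onto $\Z^n$ with finite kernel, where $n\le\max(1,r-2)$. So $G$ is almost
abelian of rank $n$.

Such a group $G$ is finitely generated. Each of its conjugacy classes lies in
a coset of the finite kernel, so each generator has a centralizer of finite
index. Hence the center of $G$ has finite index. The center is thus a finitely
generated abelian group of rank $n$, and contains $\Z^n$ with finite index.
\end{proof}

A virtually solvable group cannot contain $\Z*\Z$, so Theorem (2.5) includes
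the key result [Og3, Theorem 2.6].

\begin{remark}
Condition (2.2) implies that the four Dirichlet half-spaces
$\{x\in\PP\mid (x,t_ih)\le(x,h)\}$ are disjoint. The groups obtained are
therefore Schottky groups, and Lemma (2.2) is a linear shortcut to their
freeness. A metric criterion which also tests only pairs of letters at one
base point is [Ko, Lemma 2.4]. The comparison of a sum of two pull-backs of a
class with twice that class is familiar from canonical heights on surfaces
[Si], [Ka].
\end{remark}

\section{Proof of Theorems (1.1) and (1.2)}

Let $M$ be a hyperk\"ahler manifold of dimension $2m$. Theorem (1.1) requires
only the following two basic facts.
\begin{enumerate}
\item[(H1)] $H^2(M,\Z)$ carries an integral symmetric bilinear form, the
Beauville-Bogomolov-Fujiki form. On $H^{1,1}(M,\R)$ it has signature
$(1,h^{1,1}-1)$, and K\"ahler classes have positive square ([Be], [GHJ, Part
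III]).
\item[(H2)] Every $f\in\Bir(M)$ is an isomorphism in codimension one, and $f^*$
is an isometry of $H^2(M,\Z)$ preserving $NS(M)$ ([Hu], [GHJ, Proposition
25.14]).
\end{enumerate}
If $M$ is projective, then $L:=NS(M)$ is a hyperbolic lattice by (H1), and we
take for $h$ a very ample class. By (H2), $f\mapsto(f^{-1})^*$ is a
homomorphism $\pi:\Bir(M)\to\OO(L)$. We recall the proof of the next lemma
(cf.\ [Hu, Proposition 9.1], [Og1, Corollary 2.7]).

\begin{lemma}
If $M$ is projective, then ${\rm Ker}\,\pi$ is finite.
\end{lemma}

\begin{proof}
Since $M$ is simply connected, there is a unique line bundle $H$ of class $h$.
Embed $M$ in $\mathbf P^N$ by $|H|$. An element of ${\rm Ker}\,\pi$ preserves
$H$ and is an isomorphism in codimension one. So it acts on the sections of
$H$, and is the restriction of a projective transformation. The projective
transformations preserving $M$ form a linear algebraic group acting faithfully
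on $M$. Its Lie algebra embeds in $H^0(M,T_M)\simeq H^0(M,\Omega^1_M)=0$, so
this group is finite.
\end{proof}

\noindent
{\it Proof of Theorem (1.1).}
By Lemma (3.1), Theorem (2.5) applies to the restriction of $\pi$ to $G$, with
$r=\rho(M)$. \qed

\par\vskip 1pc
For Theorem (1.2) we use two more facts.
\begin{enumerate}
\item[(H3)] There is $c_M>0$ such that $\int_Mx^{2m}=c_M(x,x)^m$ for all
$x\in H^2(M,\R)$ ([Fu]).
\item[(H4)] If some class in $NS(M)$ has positive square, then $M$ is
projective ([Hu] and its erratum).
\end{enumerate}

\par\vskip 1pc\noindent
{\it Proof of Theorem (1.2).}
Let $e_i\in NS(M)$ be the pull-back of a very ample class on $B_i$. It is
represented by the pull-back of a Fubini-Study form, and so is a limit of
K\"ahler classes. Since $\dim B_i<2m$, (H3) gives $(e_i,e_i)=0$. Let $\kappa$
be a K\"ahler class. An irreducible subvariety $Z\subset M$ of dimension $p>0$
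is mapped to a point by $\varphi_i$ exactly when $\int_Ze_i\kappa^{p-1}=0$. As
$M$ is not a torus, taking $Z=M$ shows that $e_i\ne0$. If $e_1$ and $e_2$ were
proportional, $\varphi_1$ and $\varphi_2$ would contract the same
subvarieties. Having connected fibers and normal bases, they would be the same
fibration. So $e_1$ and $e_2$ span different isotropic rays in
$H^{1,1}(M,\R)$. As in (P1), $e_1+e_2$ has positive square, and $M$ is
projective by (H4). This is essentially the argument of [Og3].

The isometry $g_i:=\pi(f_i)$ fixes $e_i$, hence lies in $\OO^+(L)$. It has
infinite order by Lemma (3.1). Thus $d(g_i^a)\to\infty$ as $|a|\to\infty$,
while $(g_i^ah,e_i)=(h,e_i)$ is constant. So every accumulation point $x$ of
$g_i^ah/d(g_i^a)$ lies in $\PPb\cap e_i^\perp$ and satisfies $(x,h)=1$. By
(P2) and (P3), it follows that
\[
g_i^ah/d(g_i^a)\ \to\ u_i:=e_i/(e_i,h)\qquad(|a|\to\infty).
\]
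With $D:=\min(d(g_1^a),d(g_2^b))$ we have
\[
\frac{g_1^ah+g_2^bh-2h}{D}\ \in\
\Bigl(\frac{g_1^ah}{d(g_1^a)}+\frac{g_2^bh}{d(g_2^b)}-\frac{2h}{D}\Bigr)+\PPb ,
\]
and the vector in parentheses tends to $u_1+u_2\in\PP$ as $|a|,|b|\to\infty$.
Hence there is $k_0$ such that $g_1^ah+g_2^bh-2h\in\PP$ whenever
$|a|,|b|\ge k_0$.

Let $k\ge k_0$. Since $g_1$ and $g_2$ have infinite order, a non-trivial
relation between $g_1^k$ and $g_2^k$ would be conjugate to one of the form
$g_1^{a_1}g_2^{b_1}\cdots g_1^{a_q}g_2^{b_q}=1$, with $q\ge1$ and all
$|a_j|,|b_j|\ge k_0$. Lemma (2.2), applied to these $2q$ factors, excludes
this. So $g_1^k$, $g_2^k$ are free generators, and hence so are $f_1^k$,
$f_2^k$. \qed

\begin{remark}
The application [Og3, Theorem 1.3] now follows just as it does there. A K3
surface $S$ with $\rho(S)=20$ has two different Jacobian fibrations of
positive Mordell-Weil rank [Og2, Theorem 1.6(1)]. By Theorem (1.2),
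$\Aut(S)=\Bir(S)$ contains $\Z*\Z$. So does $\Aut({\rm Hilb}^n(S))$ for every
$n\ge1$, since $\Aut(S)$ embeds in it.
\end{remark}

\end{document}
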